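\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\ints}{\mathcal{O}}
\newcommand{\Rrank}{\mathop{\mbox{\upshape$\R$-rank}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\cyc}{cyc}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\newcounter{step}
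\newenvironment{step}
 {\par\medskip\refstepcounter{step}\noindent\itshape Step \thestep.\ \ignorespaces}
 {\par\smallskip}

\begin{document}

\title[Cusps and lattices with no action on the line]
 {Fixed points of cusp stabilizers and \\ lattices with no action on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Gamma$ be a finite-index subgroup of $\SL(2,\ints)$, where $\ints$ is a ring of integers with infinitely many units. L.~Lifschitz and D.\,W.~Morris proved that every orientation-preserving action of~$\Gamma$ on the real line is trivial. They deduced the same for all noncocompact, irreducible lattices in connected, semisimple Lie groups with finite center and at least two noncompact simple factors. We give a short proof of these results that uses neither bounded generation nor the measure-theoretic methods of B.~Deroin and S.~Hurtado.

Each cusp determines a closed set of fixed points in the line. Two identities between triangular matrices force these sets to be arranged like the fibers of the universal cover of the projective line. A count over the triangles of the Farey tessellation shows that this is impossible.
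\end{abstract}

\maketitle

\section{Introduction} \label{IntroSect}

Lattices of higher real rank are known to have no interesting actions on the real line. This was proved by D.~Witte \cite{Witte} for arithmetic groups of $\Q$-rank at least two, by L.~Lifschitz and D.\,W.~Morris \cite{LM-CR, LM} for a large class of groups of $\Q$-rank one, and by B.~Deroin and S.~Hurtado \cite{DH} in general. The first of these proofs is a short calculation with matrices, but the other two are much more demanding. The purpose of this paper is to give a short proof of the theorem of Lifschitz and Morris.

\begin{thm}[Lifschitz-Morris \cite{LM}] \label{MainThm}
Let
\begin{itemize}
\item $\F$ be a number field other than\/ $\Q$ or an imaginary quadratic field,
\item $\ints$ be its ring of integers,
and
\item $\Gamma$ be a subgroup of finite index in\/ $\SL(2,\ints)$.
\end{itemize}
Then every action of\/~$\Gamma$ on\/~$\R$ by orientation-preserving homeomorphisms is trivial.
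\end{thm}

\begin{rem} \
\begin{enumerate}
\item By Dirichlet's Unit Theorem, the hypothesis on~$\F$ says exactly that $\ints$ has a unit of infinite order.
\item A countable group with a left-invariant (or right-invariant) total order acts faithfully on~$\R$, preserving the orientation \cite[Thm.~6.8]{GhysSurvey}. So $\Gamma$ has no such order.
\end{enumerate}
\end{rem}

The theorem passes to other lattices by arithmeticity. As in \cite{LM}, a lattice~$\Gamma$ in~$G$ is called \emph{irreducible} if $\Gamma N$ is dense in~$G$ whenever $N$ is a closed, noncompact, normal subgroup.

\begin{cor}[Lifschitz-Morris \cite{LM}] \label{LatticeCor}
Assume
\begin{itemize}
\item $G$ is a connected, semisimple Lie group whose center is finite,
\item $\Rrank G \ge 2$, and the adjoint group of~$G$ is not simple,
and
\item $\Gamma$ is a noncocompact, irreducible lattice in~$G$.
\end{itemize}
Then every action of\/~$\Gamma$ on\/~$\R$ by orientation-preserving homeomorphisms is trivial.
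\end{cor}

The original proof of Theorem~\ref{MainThm} shows that unipotent subgroups have bounded orbits, and then applies the theorem of D.~Carter, G.~Keller, and E.~Paige \cite{CKP, MorrisBddGen} that $\Gamma$ is virtually a product of finitely many unipotent subgroups. A.\,V.~Morgan, A.\,S.~Rapinchuk, and B.~Sury \cite{MRS} later found a more direct proof of bounded generation for $\SL(2,\ints)$, which rests on Artin reciprocity and the Chebotarev Density Theorem. The proof of Deroin and Hurtado uses random walks, stationary measures, and a local spectral gap (see \cite{MorrisDH} for an exposition of part of it).

The proof given here needs none of this. It quotes Dirichlet's Unit Theorem, H\"older's theorem on free actions, and the Margulis Normal Subgroup Theorem. Only the last of these is deep, and it is also used in~\cite{LM}. The argument is organized around the following notion.

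\begin{defn} \label{SystemDefn}
For distinct $\xi,\eta,\zeta \in \PP^1(\Q) = \Q \cup \{\infty\}$, let $\cyc(\xi,\eta,\zeta) = \pm 1$ be their cyclic orientation. This function is alternating and $\SL(2,\Z)$-invariant, and $\cyc(\infty,a,b) = \sgn(b-a)$.

Suppose a finite-index subgroup~$\Lambda$ of $\SL(2,\Z)$ acts on~$\R$, preserving the orientation. A \emph{cusp system} for this action is a family $(Y_\xi)_{\xi \in \PP^1(\Q)}$ of closed subsets of~$\R$ with four properties:
\begin{enumerate}
\item[(C1)] For $\gamma \in \Lambda$, we have $\gamma Y_\xi = Y_{\gamma\xi}$. If $\gamma\xi = \xi$, then $\gamma$ fixes every point of~$Y_\xi$.
\item[(C2)] The sets $Y_\xi$ are pairwise disjoint.
\item[(C3)] Each $Y_\xi$ is unbounded above and unbounded below.
\item[(C4)] For each~$\xi$ and each component~$J$ of $\R \smallsetminus Y_\xi$, there is a sign $\delta = \pm 1$, such that
$$ \sgn(z-y) = \delta \cyc(\xi,\eta,\zeta) $$
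whenever $y \in Y_\eta \cap J$, $z \in Y_\zeta \cap J$, and $\eta \neq \zeta$.
\end{enumerate}
\end{defn}

\begin{eg}
The picture to keep in mind is the universal cover $\R \to \PP^1(\R)$, with $Y_\xi$ the fiber over~$\xi$. These sets satisfy (C2), (C3), and~(C4). However, the group that naturally acts here is a central extension of~$\Lambda$, rather than $\Lambda$ itself.
\end{eg}

Theorem~\ref{MainThm} follows at once from the next two propositions (see~\ref{MainPf}).

\begin{prop}[see \S\ref{ExistSect}] \label{SystemExists}
Suppose
\begin{itemize}
\item $\F$, $\ints$, and\/~$\Gamma$ are as in Theorem~\ref{MainThm},
\item $\omega \in \ints^\times$ has infinite order, and\/ $\F = \Q(\omega^n)$ for every $n \ge 1$,
and
\item $\Gamma$ acts on\/~$\R$, preserving the orientation, and no point is fixed by all of\/~$\Gamma$.
\end{itemize}
Then the action of\/ $\Gamma \cap \SL(2,\Z)$ has a cusp system.
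\end{prop}

\begin{prop}[see \S\ref{CountSect}] \label{NoSystem}
No orientation-preserving action of a finite-index subgroup of\/ $\SL(2,\Z)$ on\/~$\R$ has a cusp system.
\end{prop}

\begin{rem}
Several ingredients are borrowed from earlier work.
\begin{enumerate}
\item Lifschitz and Morris \cite[\S\S2, 5, 6]{LM} observed that the units rescale the translation homomorphism of a unipotent group, and they played a diagonal matrix against two opposite unipotent groups. Steps~\ref{GermStep} and~\ref{UnbddStep} of \S\ref{ExistSect} are a version of their argument. The deduction of Corollary~\ref{LatticeCor} from Theorem~\ref{MainThm} is also theirs.
\item Producing unipotent matrices from conjugates of a diagonal matrix, as in \eqref{TwoTori}, is a familiar device from work on generators of arithmetic groups \cite{Vaserstein, Venkataramana}. The alternative in Step~\ref{GapStep} of \S\ref{ExistSect} is in the spirit of J.\,F.~Plante's analysis of solvable groups acting on the line \cite{Plante}. No result of these three papers is needed.
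\item The count in \S\ref{CountSect} is a combinatorial form of the classical fact that a modular curve has nonzero relative Euler class. See \cite{BargeGhys, KirbyMelvin} for related calculations in $\SL(2,\Z)$.
\end{enumerate}
What appears to be new is that the fixed points of the cusp stabilizers recover the cyclic order of the cusps. This is what allows the Euler class to take the place of bounded generation.
\end{rem}

As in \cite{LM}, a theorem of \'E.~Ghys turns Corollary~\ref{LatticeCor} into a statement about the circle.

\begin{cor} \label{CircleCor}
Assume
\begin{itemize}
\item $G$ and\/ $\Gamma$ are as in Corollary~\ref{LatticeCor},
and
\item $G$ has no simple factor that is locally isomorphic to\/ $\SL(2,\R)$.
\end{itemize}
Then every orientation-preserving action of\/~$\Gamma$ on the circle factors through a finite cyclic group.
\end{cor}

We do not treat cocompact lattices, or lattices in simple groups. For noncocompact lattices in simple groups, \cite{LM} has a result that depends on a conjecture about bounded generation; its conclusion is now known unconditionally by~\cite{DH}.

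The sections are as follows:
\begin{enumerate}
\item[\S\ref{IntroSect}.] Introduction
\item[\S\ref{LineSect}.] Preliminaries on homeomorphisms of the line
\item[\S\ref{NormalSect}.] Preliminaries on normal subgroups
\item[\S\ref{ExistSect}.] Proof of Proposition~\ref{SystemExists}
\item[\S\ref{CountSect}.] Proof of Proposition~\ref{NoSystem}
\item[\S\ref{LatticeSect}.] Proofs of Corollaries~\ref{LatticeCor} and~\ref{CircleCor}
\end{enumerate}

\section{Preliminaries on homeomorphisms of the line} \label{LineSect}

From now on, every action on an open interval is a left action by increasing homeomorphisms.

\begin{lem} \label{Basic}
Let $f$ be an increasing homeomorphism of an open interval~$J$.
\begin{enumerate}
\item \label{Basic-power}
For $n \ge 1$, the numbers $f^n(x) - x$ and $f(x) - x$ have the same sign. Hence, in any action on~$J$, a point that is fixed by a finite-index subgroup is fixed by the whole group.
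\item \label{Basic-closed}
If $f$ has a fixed point, and $f(Z) = Z$ for a nonempty, closed subset~$Z$ of~$J$, then $f$ has a fixed point in~$Z$. Hence, finitely many commuting increasing homeomorphisms of~$J$ have a common fixed point if each of them has a fixed point.
\end{enumerate}
\end{lem}

\begin{proof}
The first part is clear. For the second, let $p$ be a fixed point of~$f$. At least one of $\min\{\, z \in Z \mid z \ge p \,\}$ and $\max\{\, z \in Z \mid z \le p \,\}$ exists, and $f$ must fix it. The last assertion follows by induction, taking $Z$ to be the set of common fixed points of all but one of the homeomorphisms.
\end{proof}

\begin{thm}[H\"older {\cite[\S2.2.4]{Navas}}] \label{Holder}
If a group~$U$ acts freely on an open interval~$J$, then there is an injective homomorphism $\tau \colon U \to \R$, such that
$$ \sgn(ux - x) = \sgn \tau(u) \quad \text{for all $u \in U$ and $x \in J$.} $$
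It is unique up to a positive factor.
\end{thm}

\begin{rem} \label{Escape}
In this situation, if $\tau(u_k) \to +\infty$, then $u_k x$ tends to the right end of~$J$, for each $x \in J$. Indeed, fix $u$ with $\tau(u) > 0$. The points $u^m x$ increase to the right end, because $u$ has no fixed point, and $u_k x > u^m x$ as soon as $\tau(u_k) > m \tau(u)$. Likewise, $u_k x$ tends to the left end if $\tau(u_k) \to -\infty$.
\end{rem}

\section{Preliminaries on normal subgroups} \label{NormalSect}

\begin{thm}[Margulis {\cite{Margulis}, \cite[Thm.~17.1.1]{MorrisBook}}] \label{NST}
Let\/ $\Gamma$ be an irreducible lattice in a connected, semisimple Lie group that has finite center, no compact factors, and real rank at least two. Then every infinite, normal subgroup of\/~$\Gamma$ has finite index.
\end{thm}

This applies to the groups of Theorem~\ref{MainThm}, which are irreducible lattices in $\SL(2,\R)^r \times \SL(2,\C)^s$, with $r + s \ge 2$. Together with Lemma~\ref{Basic}\eqref{Basic-power}, it has the following consequence. (For the second part, apply the first part to the kernel of the action.)

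\begin{cor} \label{NormalFix}
Suppose a group\/~$\Gamma$ as in Theorem~\ref{NST} acts on\/~$\R$.
\begin{enumerate}
\item \label{NormalFix-point}
A point that is fixed by an infinite, normal subgroup is fixed by\/~$\Gamma$.
\item \label{NormalFix-trivial}
If some infinite subgroup acts trivially, then\/ $\Gamma$ acts trivially.
\end{enumerate}
\end{cor}

\refstepcounter{equation} \label{MainPf}
\begin{proof}[{\upshape(\theequation) \bfseries Proof of Theorem~\ref{MainThm}}]
Suppose $\Gamma$ acts nontrivially on~$\R$. Among the units of infinite order in~$\ints$, choose one, say~$\omega$, of least degree over~$\Q$, and let $\K = \Q(\omega)$. By minimality, $\K = \Q(\omega^n)$ for all $n \ge 1$. The group $\Gamma' = \Gamma \cap \SL(2,\K)$ has finite index in $\SL(2, \ints \cap \K)$. It is infinite, so it acts nontrivially, by Corollary~\ref{NormalFix}\eqref{NormalFix-trivial}. Choose a component of the complement of its set of fixed points. This is a $\Gamma'$-invariant open interval, which we identify with~$\R$. Now Proposition~\ref{SystemExists}, applied to $\K$ and~$\Gamma'$, provides a cusp system. This contradicts Proposition~\ref{NoSystem}.
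\end{proof}

\section{Proof of Proposition~\ref{SystemExists}} \label{ExistSect}

In this section, $\F$, $\ints$, $\Gamma$, $\omega$, and the action on~$\R$ are as in Proposition~\ref{SystemExists}. A \emph{cusp} is a point of $\PP^1(\F) = \F \cup \{\infty\}$, that is, a line in~$\F^2$.

\begin{notation} \
\begin{itemize}
\item For a cusp~$\xi$, let $U_\xi$ be the group of unipotent elements of~$\Gamma$ that fix~$\xi$.
\item For distinct cusps $\xi$ and~$\eta$, let $t_{\xi,\eta} \in \SL(2,\F)$ be the matrix that multiplies the line~$\xi$ by~$\omega$ and the line~$\eta$ by~$\omega^{-1}$.
\end{itemize}
\end{notation}

Evidently,
\begin{equation} \label{Symmetry}
t_{\eta,\xi} = t_{\xi,\eta}^{-1}
\qquad \text{and} \qquad
g \, t_{\xi,\eta} \, g^{-1} = t_{g\xi,g\eta} \quad \text{for $g \in \SL(2,\F)$.}
\end{equation}

Each $t = t_{\xi,\eta}$ has a positive power in~$\Gamma$. To see this, write $t^n = \omega^{-n} \bigl( I + (\omega^{2n} - 1) P \bigr)$, where $P$ is the projection onto~$\xi$ along~$\eta$, and choose an integer $m \ge 1$ such that $mP$ has entries in~$\ints$. Since $\ints/m\ints$ is finite, we have $\omega^{2n} - 1 \in m\ints$ for some $n \ge 1$. Then $t^n \in \SL(2,\ints)$, so a further power is in~$\Gamma$.

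\begin{defn}
The \emph{direction} of $t = t_{\xi,\eta}$ at a point $x \in \R$ is
$$ \dir(t,x) = \sgn(t^n x - x), \quad \text{where $n \ge 1$ and $t^n \in \Gamma$.} $$
By Lemma~\ref{Basic}\eqref{Basic-power}, it does not depend on~$n$. We say that $t$ \emph{fixes}~$x$ if $\dir(t,x) = 0$. For each cusp~$\xi$, define the closed set
$$ Y_\xi = \{\, x \in \R \mid \text{$t_{\xi,\eta}$ fixes~$x$, for every cusp $\eta \neq \xi$} \,\} .$$
\end{defn}

We will show that the sets~$Y_\xi$ with $\xi \in \PP^1(\Q)$ form a cusp system. Calculations at a single cusp are made in the following coordinates.

\begin{notation}
Given a cusp~$\xi$, choose $g \in \SL(2,\F)$ with $g\infty = \xi$. If $\xi \in \PP^1(\Q)$, choose $g$ in $\SL(2,\Z)$. For $a \in \F$, let
$$ u(a) = g \begin{bmatrix} 1 & a \\ 0 & 1 \end{bmatrix} g^{-1}
\qquad \text{and} \qquad
t_a = t_{\xi,ga} .$$
Then $U_\xi = u(L)$, where $L$ is a finite-index subgroup of a nonzero fractional ideal of~$\F$.
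\end{notation}

Since $t_0 = g \left[\begin{smallmatrix} \omega & 0 \\ 0 & 1/\omega \end{smallmatrix}\right] g^{-1}$ and $t_a = u(a) \, t_0 \, u(-a)$, we have, for all $a,b,c \in \F$ and $n \in \Z$,
\begin{align}
t_a^n \, u(c) \, t_a^{-n} &= u(\omega^{2n} c) , \label{Dilate} \\
t_b^n \, t_a^{-n} &= u \bigl( (\omega^{2n} - 1)(a - b) \bigr) . \label{TwoTori}
\end{align}

\begin{lem} \label{Span}
Suppose $t = t_a^n \in \Gamma$, with $n \ge 1$, and $v$ is a nontrivial element of~$U_\xi$. Then the conjugates $t^k v t^{-k}$, for $0 \le k < [\F:\Q]$, generate a finite-index subgroup of~$U_\xi$.
\end{lem}

\begin{proof}
Write $v = u(c)$. By \eqref{Dilate}, the conjugates are the matrices $u(\omega^{2nk} c)$. Because $\F = \Q(\omega^{2n})$, the numbers $\omega^{2nk} c$ form a basis of~$\F$ over~$\Q$.
\end{proof}

We verify the four properties of a cusp system in six steps.

\setcounter{step}{0}

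\begin{step} \label{FixStep}
Let $\xi$ be a cusp, and let $x \in \R$.
\begin{enumerate}
\item[\upshape(a)] If $U_\xi$ fixes~$x$, then $\dir(t_a,x)$ is the same for all $a \in \F$.
\item[\upshape(b)] If $t_a$ and~$t_b$ fix~$x$, with $a \neq b$, then $U_\xi$ fixes~$x$.
\end{enumerate}
Moreover, {\upshape(C1)} holds.
\end{step}

Given $a \neq b$, choose $n \ge 1$ so that $t = t_a^n$ and $s = t_b^n$ are in~$\Gamma$. By \eqref{TwoTori}, $v = st^{-1}$ is a nontrivial element of~$U_\xi$.

(a) Since $t$ normalizes~$U_\xi$, the point $tx$ is fixed by~$U_\xi$. So $sx = vtx = tx$.

(b) The point~$x$ is fixed by $t$ and~$v$. By Lemma~\ref{Span}, it is fixed by a finite-index subgroup of~$U_\xi$, and therefore by~$U_\xi$.

In particular, $U_\xi$ fixes $Y_\xi$ pointwise. If an element of $\Gamma \cap \SL(2,\Z)$ fixes a cusp $\xi \in \PP^1(\Q)$, then its eigenvalues are~$\pm 1$, so its square is in~$U_\xi$. Hence it also fixes $Y_\xi$ pointwise. The equality $\gamma Y_\xi = Y_{\gamma\xi}$ comes from \eqref{Symmetry}.

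\begin{step} \label{DisjointStep}
Property {\upshape(C2)} holds.
\end{step}

Suppose $x \in Y_\xi \cap Y_\eta$, with $\xi \neq \eta$. Then $x$ is fixed by $U_\xi$ and~$U_\eta$. If $\zeta$ is any other cusp, then $x$ is fixed by $t_{\zeta,\xi} = t_{\xi,\zeta}^{-1}$ and by $t_{\zeta,\eta} = t_{\eta,\zeta}^{-1}$, so Step~\ref{FixStep}(b) shows that $x$ is fixed by~$U_\zeta$. The groups~$U_\zeta$, as $\zeta$ runs through all of the cusps, generate an infinite, normal subgroup of~$\Gamma$. By Corollary~\ref{NormalFix}\eqref{NormalFix-point}, $x$ is fixed by~$\Gamma$, contrary to hypothesis.

\begin{step} \label{GapStep}
Let $J$ be a component of\/ $\R \smallsetminus Y_\xi$. Then either
\begin{enumerate}
\item[\upshape(a)] $\dir(t_a,x)$ has the same nonzero value for all $a \in \F$ and $x \in J$,
or
\item[\upshape(b)] $U_\xi$ acts freely on~$J$.
\end{enumerate}
\end{step}

The group~$U_\xi$ and all powers $t = t_a^n \in \Gamma$ (with $n \ge 1$) fix $Y_\xi$ pointwise, so they preserve~$J$. Let $Z$ be the set of fixed points of~$U_\xi$ in~$J$. It is closed in~$J$, and is invariant under every such~$t$.

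Suppose $Z \neq \emptyset$. If $t$ had a fixed point in~$J$, then it would have one in~$Z$, by Lemma~\ref{Basic}\eqref{Basic-closed}. That point would belong to~$Y_\xi$, by Step~\ref{FixStep}(a), which is impossible. So each~$t_a$ has a constant, nonzero direction on~$J$. Evaluating it at a point of~$Z$ shows that it does not depend on~$a$. This is~(a).

Suppose $Z = \emptyset$. If a nontrivial element of~$U_\xi$ had a fixed point in~$J$, then so would each of its conjugates in Lemma~\ref{Span}. These conjugates commute, so they would have a common fixed point in~$J$, and this point would be fixed by~$U_\xi$. This contradiction proves~(b).

\medskip

In case~(b), apply Theorem~\ref{Holder} to $U_\xi \cong L$, and extend the resulting homomorphism to an injective, $\Q$-linear map $\tau \colon \F \to \R$. Thus, for $c \in L$, the element $u(c)$ moves the points of~$J$ to the right exactly when $\tau(c) > 0$. Given $a,b \in \F$, choose $n \neq 0$ with $t_a^n, t_b^n \in \Gamma$. Conjugation by an increasing homeomorphism of~$J$ does not change the way in which $u(c)$ moves points. So \eqref{Dilate} and the uniqueness of~$\tau$ give a number $\lambda > 0$ with $\tau(\omega^{2n} c) = \lambda \tau(c)$ for all $c \in \F$. Since $\tau$ is injective, $\lambda \neq 1$. Replacing $n$ with~$-n$ if necessary, we obtain
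\begin{equation} \label{Expand}
t_a^n, t_b^n \in \Gamma
\quad \text{and} \quad
\tau(\omega^{2n} c) = \lambda \, \tau(c) \ \text{ for all $c \in \F$, \ where $\lambda > 1$.}
\end{equation}

\begin{step} \label{OrderStep}
Property {\upshape(C4)} holds.
\end{step}

Let $\xi \in \PP^1(\Q)$, and let $J$ be a component of $\R \smallsetminus Y_\xi$. Suppose $y \in Y_{ga} \cap J$ and $z \in Y_{gb} \cap J$, where $a$ and~$b$ are distinct rational numbers. Then $t_a = t_{ga,\xi}^{-1}$ fixes~$y$, and similarly $t_b$ fixes~$z$. So we are in case~(b) of Step~\ref{GapStep}. Choose $n$ and~$\lambda$ as in \eqref{Expand}. By \eqref{TwoTori},
$$ t_b^{nk} y = t_b^{nk} \, t_a^{-nk} y = u(c_k) \, y ,
\qquad \text{where $c_k = (\omega^{2nk} - 1)(a - b)$,} $$
and we have $\tau(c_k) = (\lambda^k - 1)(a-b) \, \tau(1)$.

If $(a-b)\,\tau(1) > 0$, then $t_b^{nk} y$ tends to the right end of~$J$ as $k \to +\infty$ (see Remark~\ref{Escape}). Since $t_b$ fixes~$z$, this forces $y > z$. In the same way, $y < z$ if $(a-b)\,\tau(1) < 0$. Therefore, with $\delta = \sgn \tau(1)$,
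$$ \sgn(z-y) = \delta \sgn(b-a) = \delta \cyc(\xi, ga, gb) .$$

\begin{step} \label{GermStep}
Suppose $Y_\xi$ is bounded above {\upshape(}possibly empty{\upshape)}, and let $a,b \in \F$. Then there is a sign $\epsilon = \pm 1$, such that $\dir(t_a,x) = \dir(t_b,x) = \epsilon$ for all sufficiently large~$x$.
\end{step}

Let $J$ be the component of $\R \smallsetminus Y_\xi$ that is unbounded above. There is nothing to prove in case~(a) of Step~\ref{GapStep}. In case~(b), choose $n$ and~$\lambda$ as in \eqref{Expand}, and let $t$ be either $t_a^n$ or~$t_b^n$. It suffices to show that $tx > x$ for all large~$x$, because we may then take $\epsilon = \sgn n$.

Fix $x_0 \in J$, and choose $c \in L$ with $\tau(c)$ positive and so large that $u(-c) \, x_0 < t x_0$. The points $x_k = u(kc) \, x_0$ increase to~$+\infty$. For large~$k$, we have $\lambda k - 1 > k + 1$, which means $\tau(k \omega^{2n} c - c) > \tau \bigl( (k+1) c \bigr)$. Then, for $x_k \le x \le x_{k+1}$,
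$$ tx \ge t x_k = u(k \omega^{2n} c) \, t x_0 > u(k \omega^{2n} c - c) \, x_0 > x_{k+1} \ge x .$$

\begin{step} \label{UnbddStep}
Property {\upshape(C3)} holds.
\end{step}

Suppose $Y_\xi$ is bounded above, and choose $\gamma \in \Gamma$ with $\gamma\xi \neq \xi$. By Step~\ref{GermStep}, the matrices $t_{\xi,\gamma\xi}$ and $t_{\xi,\gamma^{-1}\xi}$ have the same direction $\epsilon = \pm 1$ at all large~$x$. However, \eqref{Symmetry} gives
$$ \gamma \, t_{\xi,\gamma^{-1}\xi} \, \gamma^{-1} = t_{\gamma\xi,\xi} = t_{\xi,\gamma\xi}^{-1} .$$
At all large~$x$, the left side has direction~$\epsilon$ and the right side has direction~$-\epsilon$. So $Y_\xi$ is unbounded above. Reversing the orientation of~$\R$ shows that it is also unbounded below. This proves Proposition~\ref{SystemExists}. \qed

\section{Proof of Proposition~\ref{NoSystem}} \label{CountSect}

Suppose $(Y_\xi)$ is a cusp system for an action of a finite-index subgroup~$\Lambda$ of $\SL(2,\Z)$. In this section, all cusps are in $\PP^1(\Q)$.

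\begin{defn}
Let $S$ be a set of two or three cusps, and give each point of $Y_\xi$ the \emph{label}~$\xi$, for $\xi \in S$. An \emph{$S$-block} is a maximal set of points that have the same label and have no point with another label between any two of them.
\end{defn}

Disjoint closed sets are a positive distance apart within any compact interval, so (C2) implies that such an interval meets only finitely many $S$-blocks. By (C3), the $S$-blocks can therefore be numbered from left to right by the integers, and each label in~$S$ occurs. Adjacent blocks have different labels.

\setcounter{step}{0}

\begin{step} \label{PeriodStep}
For distinct cusps $\xi,\eta,\zeta$, the labels of the $\{\xi,\eta,\zeta\}$-blocks are either
$$ \ldots, \xi, \eta, \zeta, \xi, \eta, \zeta, \ldots
\qquad \text{or} \qquad
\ldots, \xi, \zeta, \eta, \xi, \zeta, \eta, \ldots .$$
\end{step}

It suffices to show that any three consecutive labels are distinct. If not, then we may assume they are $\eta,\zeta,\eta$. Take points $y < z < y'$ in these three blocks. They lie in a single component of $\R \smallsetminus Y_\xi$, so (C4) says that $z - y$ and $z - y'$ have the same sign. This is false.

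\medskip

Let $o(\xi,\eta,\zeta) = 1$ for the first of the two patterns, and $o(\xi,\eta,\zeta) = -1$ for the second. Like $\cyc$, the function~$o$ is alternating.

\begin{step} \label{SignStep}
We have $o = \delta \cyc$, for a single sign $\delta = \pm 1$.
\end{step}

Fix~$\xi$, and choose a component~$J$ of $\R \smallsetminus Y_\xi$ that meets $Y_{\eta_0}$ for some $\eta_0 \neq \xi$. For any third cusp~$\eta$, Step~\ref{PeriodStep} shows that each $\{\xi,\eta_0,\eta\}$-block labeled~$\eta_0$ has a neighbor labeled~$\eta$. So $J$ meets $Y_\eta$ for every $\eta \neq \xi$.

Now let $\xi,\eta,\zeta$ be distinct, and take $y \in Y_\eta \cap J$ and $z \in Y_\zeta \cap J$. No point of~$Y_\xi$ separates them, so they lie in adjacent $\{\xi,\eta,\zeta\}$-blocks. Hence $o(\xi,\eta,\zeta) = \sgn(z-y)$. By (C4), the ratio $o(\xi,\eta,\zeta)/\cyc(\xi,\eta,\zeta)$ depends only on~$\xi$. This ratio is also symmetric in its three arguments, so it is constant.

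\begin{step} \label{CochainStep}
There is an antisymmetric, $\Lambda$-invariant function~$N$ on pairs of distinct cusps, such that
\begin{equation} \label{Coboundary}
N(\xi,\eta) + N(\eta,\zeta) + N(\zeta,\xi) = o(\xi,\eta,\zeta)
\end{equation}
for all distinct $\xi,\eta,\zeta$.
\end{step}

Choose a point $x_\xi \in Y_\xi$ for one cusp~$\xi$ in each $\Lambda$-orbit, and let $x_{\gamma\xi} = \gamma x_\xi$ for $\gamma \in \Lambda$. By (C1), this is a well-defined point of~$Y_{\gamma\xi}$. Let $N(\xi,\eta)$ be the number of the $\{\xi,\eta\}$-block that contains~$x_\eta$, minus the number of the one that contains~$x_\xi$. Clearly $N$ is antisymmetric. It is $\Lambda$-invariant because $\Lambda$ preserves the order of~$\R$.

Both sides of \eqref{Coboundary} are alternating, so we may assume $o(\xi,\eta,\zeta) = 1$. Number the $\{\xi,\eta,\zeta\}$-blocks so that $x_\xi$, $x_\eta$, and~$x_\zeta$ are in blocks $3i$, $3j+1$, and $3k+2$. When the blocks with one label are deleted, the other two labels alternate, so the remaining blocks are exactly the blocks for those two cusps. Therefore
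$$ N(\xi,\eta) = 2(j-i) + 1, \quad
N(\eta,\zeta) = 2(k-j) + 1, \quad
N(\xi,\zeta) = 2(k-i) + 1 .$$
So the left side of \eqref{Coboundary} is~$1$.

\begin{step}
Averaging over the cosets of~$\Lambda$ gives a contradiction.
\end{step}

Let
$$ \overline N(\xi,\eta) = \sum_{g \in \Lambda \backslash \SL(2,\Z)} N(g\xi, g\eta) .$$
This function is antisymmetric and $\SL(2,\Z)$-invariant, so it vanishes on any two cusps that are interchanged by an element of $\SL(2,\Z)$. The matrices
$$ \begin{bmatrix} 0 & -1 \\ 1 & 0 \end{bmatrix}, \qquad
\begin{bmatrix} 1 & -1 \\ 2 & -1 \end{bmatrix}, \qquad
\begin{bmatrix} 1 & -2 \\ 1 & -1 \end{bmatrix} $$
interchange $\infty$ with~$0$, $0$ with~$1$, and $1$ with~$\infty$, respectively. Thus, Steps~\ref{CochainStep} and~\ref{SignStep} yield
\begin{align*}
0 &= \overline N(\infty,0) + \overline N(0,1) + \overline N(1,\infty) \\
&= \sum_{g \in \Lambda \backslash \SL(2,\Z)} o(g\infty, g0, g1)
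= \delta \cdot [\SL(2,\Z) : \Lambda] \neq 0 .
\end{align*}
This proves Proposition~\ref{NoSystem}. \qed

\section{Proofs of Corollaries~\ref{LatticeCor} and~\ref{CircleCor}} \label{LatticeSect}

We use the following standard consequences of the Margulis Arithmeticity and Superrigidity Theorems, combined with the Godement Compactness Criterion.

\begin{thm}[{\cite[Chaps.~VII--IX]{Margulis}, \cite[Chaps.~5 and~16]{MorrisBook}}] \label{Arith}
Suppose
\begin{itemize}
\item $H$ is a connected, semisimple Lie group with trivial center and no compact factors,
\item $\Rrank H \ge 2$,
and
\item $\Delta$ is a noncocompact, irreducible lattice in~$H$.
\end{itemize}
Then:
\begin{enumerate}
\item \label{Arith-arith}
There are a number field\/~$\F$ and an absolutely simple, isotropic\/ $\F$-group\/~$\G$, such that $H$ can be identified with the identity component of\/ $\prod_{v \mid \infty} \G(\F_v)$ in a way that makes $\Delta$ commensurable with\/ $\G(\ints)$. Here $\ints$ is the ring of integers of\/~$\F$.
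\item \label{Arith-compact}
Every homomorphism from~$\Delta$ to a compact Lie group has finite image.
\end{enumerate}
\end{thm}

\begin{proof}[\bfseries Proof of Corollary~\ref{LatticeCor}]
A finite group acts trivially on~$\R$, so we may divide by the center and assume that $G$ is an adjoint group. Write $G = H \times K$, where $K$ is compact and $H$ has no compact factors.

We first check that $K$ is trivial. By irreducibility, the projection of~$\Gamma$ to~$K$ is dense. So the finite group $\Gamma \cap K$ is normal in~$K$, and is therefore trivial. Hence $\Gamma$ is isomorphic to its projection to~$H$, which is a noncocompact, irreducible lattice. By Theorem~\ref{Arith}\eqref{Arith-compact}, the projection of~$\Gamma$ to~$K$ is finite. Since it is dense, and $K$ is connected, $K$ is trivial.

Now let $\F$ and~$\G$ be as in Theorem~\ref{Arith}\eqref{Arith-arith}. Because $G = H$ is not simple, $\F$ has at least two infinite places, so it is neither $\Q$ nor an imaginary quadratic field. Because $\G$ is isotropic, the Jacobson-Morozov Lemma provides an $\F$-homomorphism $\SL_2 \to \G$ with finite kernel. It maps some finite-index subgroup of $\SL(2,\ints)$ onto an infinite subgroup of~$\Gamma$. In any action of~$\Gamma$ on~$\R$, this subgroup acts trivially, by Theorem~\ref{MainThm}. So $\Gamma$ acts trivially, by Corollary~\ref{NormalFix}\eqref{NormalFix-trivial}.
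\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{CircleCor}]
Ghys \cite{GhysAOC} proved that, under these hypotheses, every action of~$\Gamma$ on the circle has a finite orbit. Since the orientation is preserved, $\Gamma$ acts on this orbit through a finite cyclic group. The kernel~$\Gamma_0$ of the action on the orbit is again a noncocompact, irreducible lattice in~$G$. It acts on the complement of a point of the orbit, which is a line. By Corollary~\ref{LatticeCor}, $\Gamma_0$ acts trivially.
\end{proof}

\end{document}
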